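# One-way interactive proofs in logarithmic space are exactly PSPACE

Claude

*Autonomous unpublished manuscript*

## Abstract

Condon and Lipton (1989) studied private-coin verifiers that have logarithmic space and no time bound, but must halt and reject false statements with high probability. For one-way verifiers, which only read a proof, the known bounds were PSPACE from below and nondeterministic doubly exponential time from above. We prove that the class is exactly PSPACE. If the verifier may also send fresh random bits to the prover, the class is exactly EXP. For unrestricted interaction, we lower the Condon–Lipton bound from doubly exponential space to doubly exponential time. All three results come from algorithms that approximate the safety value of a partially observable Markov decision process (POMDP).

## 1. Introduction

A *verifier* is a probabilistic Turing machine with a two-way input tape, a work tape and private fair coins. It exchanges symbols with a prover, who sees the input and the transcript. It verifies a language if, for some constant error $e<1/2$:

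- on every member, some prover makes it accept with probability at least $1-e$;
- on every non-member and against every prover, it halts and rejects with probability at least $1-e$.

There is no time bound. IP(log) is the class verified in logarithmic space, and IP(2pfa) is the class verified in constant space. We consider two restrictions.

- In **oneway-IP**, the prover sends a fixed, possibly infinite, sequence of symbols that depends only on the input.
- In **obl-IP** ("oblivious"), every message of the verifier is a fresh fair coin. The verifier may also toss any number of private coins.

### Previous results

Condon and Lipton [CL] showed that if the verifier need not halt on non-members, constant space suffices for every recursively enumerable language. Under the definition above, they proved a doubly exponential bound on the halting time and deduced $\mathrm{IP(2pfa)}\subseteq\mathrm{ATIME}(2^{2^{O(n)}})$. Their results and the protocols of Dwork and Stockmeyer [DS], surveyed in [C1], give

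$$\mathrm{PSPACE}\subseteq\text{oneway-IP(log)}\subseteq\mathrm{NTIME}\big(2^{2^{\mathrm{poly}(n)}}\big),$$

$$\mathrm{EXP}\subseteq\mathrm{IP(log)}\subseteq\mathrm{ATIME}\big(2^{2^{\mathrm{poly}(n)}}\big)=\text{2-EXPSPACE}.$$

To our knowledge, these upper bounds have not been improved. Exact characterizations are known under further restrictions. For example, one-way logspace verifiers give NP in polynomial time [C2] and NL with constantly many coins [SY].

For general POMDPs, Bertrand et al. [BBBFV] proved that the safety value can be approximated. Recent algorithms for other undiscounted objectives assume that the POMDP is revealing [ACLS, ACL] or posterior-deterministic [FGKPV]. Verifiers need satisfy neither assumption.

### New results

**Theorem 1.** oneway-IP(log) = PSPACE.

**Theorem 2.** obl-IP(log) = EXP.

**Theorem 3.** $\mathrm{IP(log)}\subseteq\text{2-EXPTIME}$ and $\mathrm{IP(2pfa)}\subseteq\mathrm{DTIME}(2^{2^{O(n)}})$.

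The upper bounds are the new part. We do not determine IP(log) itself, which now lies between EXP and 2-EXPTIME.

### Method

We start from the method of Asadi, Chatterjee, Lurie and Saona [ACLS] for revealing POMDPs. It has three steps:

1. Reduce the objective to reaching beliefs from which one wins almost surely.
2. Bound the horizon needed to do so.
3. Replace the tree of histories by a grid of rounded beliefs.

Carrying this out for safety gives Theorem 3.

Our horizon is doubly exponential, so a point of the uniform grid has exponentially many bits. For Theorems 1 and 2 we use a floating-point grid with polynomially many bits. Two facts make this possible. First, products of stochastic matrices tolerate relative errors. This is a variant of the coin theorem for branching programs [BV, St, CHRT]. Second, we prove a substitute for revelations: until a product approximately factors through fewer states, its total motion is small (Lemma 9).

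## 2. Verifiers as POMDPs

A POMDP has $w$ states, an initial distribution $b$, and an absorbing bad state $\bot$. For each action $a$ and signal $z$ it has a nonnegative rational matrix $M_{a,z}$, and $\sum_zM_{a,z}$ is stochastic. The entry $M_{a,z}(s,t)$ is the probability of moving from $s$ to $t$ and emitting $z$. Strategies see only actions and signals. The *safety value* is

$$\mathrm{val}=\sup_\sigma\Pr\nolimits^\sigma[\bot\text{ is never visited}].$$

The POMDP is *blind* if it has a single signal. It is *oblivious* if $M_{a,z}=p(z\mid a)\,C_{a,z}$ with every $C_{a,z}$ stochastic.

**Theorem 4.** Given a POMDP and $\varepsilon>0$ in binary, val can be approximated within $\varepsilon$:

- (a) in polynomial space, if the POMDP is blind;
- (b) in exponential time, if it is oblivious;
- (c) in time $2^{2^w\mathrm{poly}(n)}$ in general, where $n$ is the input length.

### Upper bounds in Theorems 1–3

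Fix a verifier and an input. Take as states the configurations in which the verifier awaits a symbol. Add a start state, and absorbing states for accepting, rejecting ($\bot$), and running forever without communicating. Actions are the prover's symbols and signals are the verifier's symbols.

The transition probabilities are absorption probabilities of a Markov chain of polynomial size, so they are computable in polynomial time. We have $\mathrm{val}\ge1-e$ on members and $\mathrm{val}\le e$ on non-members.

Signals emitted on or after absorption do not affect val, so we may choose them freely. A one-way verifier therefore gives a blind POMDP, and an oblivious verifier gives an oblivious POMDP. In constant space, $w$ is linear in the input length. Theorem 4 now gives all the upper bounds.

### Lower bounds

These are standard [CL, DS, C1]. We recall the protocols to check that they meet our restrictions.

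Every language in EXP is decided by a one-tape alternating polynomial-space machine with binary branching [CKS]. We may assume that, on a given input, all branches halt after the same number $h$ of steps, and all configurations have the same polynomial length $m$. For PSPACE, take the machine to be deterministic.

The verifier privately picks $r$ uniformly from a set of at least $10m$ elements of a prime field of size $O(m)$. The fingerprint of a configuration $c$ is $\sum_ic_ir^i$.

The prover streams a run. Universal choices are made by the verifier's public coins, and existential choices by the prover. Public coins that are not needed are ignored. While reading a configuration, the verifier computes its fingerprint and that of its successor. It rejects on a wrong initial configuration, a malformed block, a fingerprint mismatch, or a rejecting configuration. The first incorrect configuration is chosen independently of $r$, so it is caught with probability at least $9/10$.

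For PSPACE, the verifier accepts at an accepting configuration, and the protocol is one-way.

For EXP, after an accepting run the verifier accepts with probability $2^{-h-4}$, using one private coin per step and four more. Otherwise it requests another run. Members are accepted with probability 1. On a non-member, a verifier that caught every error would reject in each run with probability at least $2^{-h}$, and so overall with probability at least $16/17$. The real verifier thus rejects with probability at least $16/17-1/10$.

These protocols also show that problems (a) and (b) are PSPACE-hard and EXP-hard, respectively, already for a constant $\varepsilon$.

The rest of the paper proves Theorem 4. It suffices to obtain error $O(\varepsilon)$, and we assume $\varepsilon<1/2$.

## 3. The horizon, and proof of Theorem 4(c)

Call a set $F$ of states *safe* if a single pure strategy avoids $\bot$ with probability 1 from every state of $F$. Let $g(\beta)=\max_{F\text{ safe}}\beta(F)$. Let $b_t$ be the posterior distribution of the state at time $t$, and let $\delta$ be the least positive transition probability.

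Let $\mathcal W_i$ consist of the sets from which a single pure strategy surely avoids $\bot$ for $i$ steps. Then $F\in\mathcal W_{i+1}$ if and only if $\bot\notin F$ and, for some action, the successor set of $F$ under each signal lies in $\mathcal W_i$. These families decrease, so they stabilize within $d=2^w$ steps. Hence $\mathcal W_d$ is the family of safe sets.

This family is computable in exponential time. In the blind case, membership is decidable in polynomial space, by guessing $d$ actions one at a time and applying Savitch's theorem.

The next lemma is a counterpart of the halting-time bound of [CL].

**Lemma 5.** Let $T=d\lceil2\delta^{-d}/\varepsilon\rceil$. Every strategy satisfies $\mathbb E\,g(b_t)\le\mathrm{val}$ for all $t$. Some pure strategy satisfies $\mathbb E\,g(b_T)\ge\mathrm{val}-\varepsilon$.

*Proof.* For the first claim, switch at time $t$ to the strategy of a safe set attaining $g(b_t)$.

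Randomized strategies are mixtures of pure ones, so there is a pure $\varepsilon/2$-optimal strategy. Split the first $T$ steps into windows of length $d$. In some window $(t,t+d]$, the probability of first entering $\bot$ is at most $\varepsilon\delta^d/2$.

Given the observed history at time $t$, let $F$ be the set of states from which the continuation strategy surely avoids $\bot$ for $d$ steps. This set is safe. From a state outside $F\cup\{\bot\}$, the continuation enters $\bot$ during the window with probability at least $\delta^d$. Hence the state $S_t$ satisfies

$$\Pr[S_t\in F]\ge\Pr[S_t\ne\bot]-\varepsilon/2\ge\mathrm{val}-\varepsilon.$$

From time $t$ on, follow the strategy of $F$. All successor sets of $F$ then remain safe. ∎

*Proof of Theorem 4(c).* Let $u_t(\beta)$ be the maximum of $\mathbb E\,g(b_t)$ from the initial belief $\beta$. It is a maximum of linear functions with coefficients in $[0,1]$, so it is 1-Lipschitz in $\ell_1$.

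As in [ACLS], take a grid of $(wT/\varepsilon)^{O(w)}$ beliefs that is within $\varepsilon/T$ of every belief. Run $T$ Bellman updates on the grid, starting from $g$. Round each posterior to the grid and each value to a multiple of $\varepsilon/T$. Each update adds error at most $2\varepsilon/T$. By Lemma 5 we obtain val within $O(\varepsilon)$.

The running time is $\mathrm{poly}(n)\,(wT/\varepsilon)^{O(w)}$, and $\log T\le2^w\mathrm{poly}(n)$. ∎

## 4. Relative errors in stochastic products

**Conventions.** A quantity is *moderate* if it is at most $2^{\mathrm{poly}(n)}$, for a polynomial independent of the instance. Thus $\log T$ in Lemma 5 is moderate.

Stochastic matrices may be rectangular and have at most $w$ rows and columns. Inequalities and absolute values of matrices are entrywise. Put

$$\operatorname{dist}(A,A')=\max_{s,\ 0\le f\le1}\big|((A-A')f)(s)\big|.$$

Multiplying by a stochastic matrix on either side does not increase dist.

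Write $A\sim_\gamma A'$ if $e^{-\gamma}A'\le A\le e^\gamma A'$. Multiplying by a nonnegative matrix preserves this relation.

The next lemma uses the idea behind the coin theorem [BV, St, CHRT]: a collision removes one state. We prove the form that we need.

**Lemma 6.** Let $S_0,\dots,S_m$ be a time-inhomogeneous Markov chain with $m\le T$, a fixed initial state, and at most $k$ states at each time. Let $0\le f\le1$, $Y_t=\mathbb E[f(S_m)\mid S_t]$ and $\ell=1+2\ln T$. Then

$$\sum_t\mathbb E|Y_t-Y_{t-1}|\le(30\ell)^k.$$

*Proof.* Let $v_k$ be the supremum of the left side. Clearly $v_1=0$. Let $k\ge2$, and pad every state set to $\{1,\dots,k\}$.

*Random maps.* Take independent uniform variables $\omega_t\in[0,1]$. Let $\varphi_t(s)$ be the $\omega_t$-quantile of the transition distribution from $s$ at step $t$. Realize the chain as $S_t=\varphi_t(S_{t-1})$, and let $\mathcal F_t$ be generated by $\varphi_1,\dots,\varphi_t$.

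Each $\varphi_t(s)$ is nondecreasing in $\omega_t$, and all permutations have the same sum of values. So at most one possible value of $\varphi_t$ is a permutation. Let $A_t$ be the event that $\varphi_t$ is not a permutation, and let $\kappa_t=\Pr A_t$.

Given $\mathcal F_{t-1}$, the increment $\partial_t=Y_t-Y_{t-1}$ has mean zero and is constant outside $A_t$. Therefore

$$\mathbb E|\partial_t|\le2\,\mathbb E\big[|\partial_t|\mathbf 1_{A_t}\big].\tag{1}$$

*Blocks.* Cut time into intervals $I_1,I_2,\dots$ such that $\sum_{t\in I_j}\kappa_t\le2\ell$ for all $j$, and this sum is at least $\ell$ except possibly in the last interval.

Let $\mathcal J$ be the set of odd indices or the set of even indices. Let $\mathcal G$ be generated by the maps in the blocks outside $\mathcal J$. Define

$$Z_j=\mathbb E[f(S_m)\mid\mathcal G,\text{ the maps in }I_1,\dots,I_j],\qquad D_j=Z_j-Z_{j-1}.$$

Let $j\in\mathcal J$ and $t\in I_j$. The variable $Z_{j-1}$ is a function of the maps outside $I_j$. Independence and the tower rule give

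$$\partial_t=\mathbb E[D_j\mid\mathcal F_t]-\mathbb E[D_j\mid\mathcal F_{t-1}].$$

Hence $\mathbb E[|\partial_t|\mathbf 1_{A_t}]\le\mathbb E[|D_j|\mathbf 1_{A_t}]+\kappa_t\mathbb E|D_j|$.

Let $K=\sum_{t\in I_j}\mathbf 1_{A_t}$. We have $\mathbb Ee^K\le e^{4\ell}$, $K\le5\ell+e^{K-5\ell}$ and $|D_j|\le1$. So (1) gives

$$\sum_{t\in I_j}\mathbb E|\partial_t|\le2\,\mathbb E\big[|D_j|(K+2\ell)\big]\le14\ell\,\mathbb E|D_j|+2/T.\tag{2}$$

*Induction.* Except with probability $Te^{-\ell}\le1/T$, every non-final block outside $\mathcal J$ contains a non-permutation. Condition on a value of $\mathcal G$ for which this holds.

The states at the beginnings of the blocks in $\mathcal J$ now form a Markov chain with a fixed initial state and at most $k-1$ states at each time. The $D_j$ with $j\in\mathcal J$, except the last, are increments of the kind in the lemma for this chain. The last increment and the exceptional event each contribute at most 1. Thus

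$$\sum_{j\in\mathcal J}\mathbb E|D_j|\le v_{k-1}+2.$$

Summing (2) over both choices of $\mathcal J$ gives $v_k\le28\ell(v_{k-1}+2)+2$. Hence $v_k+2\le30\ell(v_{k-1}+2)$, and the lemma follows. ∎

Call $(\eta,\rho)$ *admissible for* $(T,\varepsilon)$ if both numbers are powers of $1/2$ and

$$\eta\le\frac{\varepsilon}{40(30\ell)^w},\qquad\rho\le\min\Big\{\eta,\frac{\varepsilon}{40wT}\Big\},\qquad\text{where }\ell=1+2\ln T.$$

If $\log T$ and $1/\varepsilon$ are moderate, we can take $1/\eta$ and $\log(1/\rho)$ moderate, and we always do. Say that $A'$ is *close* to $A$ if $|A'-A|\le10(\eta A+\rho)$.

**Lemma 7.** Let $(\eta,\rho)$ be admissible for $(T,\varepsilon)$. In a product of at most $T$ stochastic matrices, replacing each factor by a close stochastic matrix changes the product by at most $\varepsilon$ in dist.

*Proof.* Interpolate the factors by $C_t^u=C_t+u(C_t'-C_t)$ for $0\le u\le1$. Since $10\eta\le1/2$, we have $|C_t'-C_t|\le20(\eta C_t^u+\rho)$.

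Fix an initial state and $f$. Consider the chain with matrices $C_t^u$, and put $\alpha_t=C_{t+1}^u\cdots C_m^uf$. The rows of $C_t'-C_t$ sum to zero, so

$$\frac{d}{du}\mathbb Ef(S_m)=\sum_{t,s,s'}\Pr[S_{t-1}=s]\,(C_t'-C_t)(s,s')\,\big(\alpha_t(s')-\alpha_{t-1}(s)\big).$$

By Lemma 6, the absolute value is at most $20\eta(30\ell)^w+20\rho wT\le\varepsilon$. ∎

**Rounding.** To round a stochastic matrix, select in each row an entry that is at least $1/(2w)$. Round the other entries down to binary floating-point numbers with relative error at most $\eta/(2w)$, except that entries below $\rho/w$ may become zero. Let the selected entry be whatever makes the row sum 1. It grows by at most $\eta/(2w)+\rho$, so the result is close to the original.

A rounded matrix has $O\big(w^2(\log(w/\eta)+\log\log(w/\rho))\big)=\mathrm{poly}(n)$ bits. The set $\mathcal N$ of rounded matrices therefore has moderate size.

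A rounding of the product of two rounded matrices can be computed in polynomial time. Indeed, the selected entries are at least $1/(2w)$, so they can be recovered with small relative error. All remaining operations are floating-point sums and products of nonnegative numbers.

## 5. A product either collapses or moves little

Fix admissible parameters and $2\le k\le w$. Let

$$R=(1-\rho)I+(\rho/k)J,$$

where $J$ is the $k\times k$ all-ones matrix. For stochastic $C$ we have $|RC-C|\le\rho$.

A nonnegative $k\times k$ matrix $X$ is *$\lambda$-reducible* if there are a column $c$ and weights $\beta_t\ge0$ such that

$$(1-\lambda)X(s,c)-\rho\ \le\ \sum_{t\ne c}\beta_tX(s,t)\ \le\ X(s,c)\qquad\text{for all }s.\tag{3}$$

It is *rigid* if it is not $\eta$-reducible. We record two facts.

- **$R$ is rigid.** The rows $s\ne c$ of (3) force every $\beta_t\le1$. Row $c$ then fails.
- **If $C$ is stochastic and $RC$ is rigid, all entries of $RC$ are at least $\rho^2/k$.** Taking $\beta=0$ shows that each column of $RC$ has an entry above $\rho$. The same then holds for $C$, and $RC\ge(\rho/k)JC$.

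**Lemma 8.** Let $C$ be stochastic, and let $X\sim_{\eta/4}RC$ be $2\eta$-reducible. From $X$ alone one can construct stochastic matrices $U$ and $V$, of shapes $k\times(k-1)$ and $(k-1)\times k$, such that $UV$ is close to $C$.

*Proof.* Take $c$ and $\beta$ from (3). For $t\ne c$, let row $t$ of $V$ be $(e_t+\beta_te_c)/(1+\beta_t)$, where $e_t$ is a unit vector. Put $U'(s,t)=(1+\beta_t)X(s,t)$.

Then $U'V$ is $X$ with column $c$ replaced by the middle term of (3). Writing $P=RC$, we get

$$(1-3\eta)P-\rho\le U'V\le(1+\eta)P.$$

The additive loss occurs in one column only, so the row sums of $U'$ lie in $[1-4\eta,1+\eta]$. Normalize these rows to obtain $U$. Then $|UV-P|\le6\eta P+\rho$, and so $|UV-C|\le6\eta C+3\rho$. ∎

For positive $X$ and stochastic $C$, define the *activity*

$$a(X,C)=\min\Big\{1,\ \min_\Pi\max_{s,c}\frac{(X\,|C\Pi^{-1}-I|)(s,c)}{X(s,c)}\Big\},$$

where $\Pi$ ranges over permutation matrices. Thus if $a=a(X,C)<1$, we can write

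$$C=(I+A)\Pi\quad\text{with}\quad X|A|\le aX.\tag{4}$$

**Lemma 9.** There is a moderate integer $L\ge1$ with the following property. Let $X_0=R$ and $X_i=X_{i-1}C_i$, with each $C_i$ stochastic. If $X_0,\dots,X_m$ are all rigid, then, whatever the length $m$,

$$\sum_{i=1}^ma(X_{i-1},C_i)\le L.$$

*Proof.* Put $\Lambda=\ln(k/\rho^2)$, $\gamma=\eta/(8k)$ and $\kappa_i=1-|\det C_i|\in[0,1]$.

*Step 1: the sum of the $\kappa_i$ is moderate.* Classify the $X_i$ by the integer parts of the logarithms of their entries to base $1+\gamma$. There are at most $Q_0=(2+2\Lambda/\gamma)^{k^2}$ classes.

Suppose $X_i$ and $X_j$ lie in the same class, with $i<j$, and let $C=C_{i+1}\cdots C_j$. Then $|X_iC-X_i|\le\gamma X_i$. For a column $c$, put $\mu=1-C(c,c)$. For all $s$,

$$(\mu-\gamma)X_i(s,c)\le\sum_{t\ne c}C(t,c)X_i(s,t)\le(\mu+\gamma)X_i(s,c).$$

If $\mu\ge1/(4k)$, dividing by $\mu+\gamma$ shows that $X_i$ is $\eta$-reducible, a contradiction. So every row of $|C-I|$ sums to less than $1/(2k)$. All eigenvalues of $C$ are then within $1/(2k)$ of 1, and $|\det C|\ge1/2$. It follows that $\kappa_{i+1}+\dots+\kappa_j\le\ln2$.

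Starting at index 0, jump to the last index in the current class, take one step, and repeat. There are at most $Q_0$ rounds, so

$$\sum_i\kappa_i\le2Q_0.\tag{5}$$

*Step 2: from determinants to activity.* Let $\Psi(X)=\sum_{s,c}\ln X(s,c)$. Along the sequence, $\Psi$ stays in $[-k^2\Lambda,0]$. Consider one step $X\to XC$, with $\kappa=1-|\det C|$. We claim that

$$a(X,C)\le2\big(\Psi(XC)-\Psi(X)\big)+12k^2\Lambda\kappa.\tag{6}$$

If $\kappa\ge1/4$, the right side is at least 1. So assume $\kappa<1/4$.

The permanent of $C$ is the probability that independent samples from its rows are all distinct. It is at least $|\det C|=1-\kappa$. It is also at most the largest entry of any given row, as one sees by conditioning on the other samples. So each row has an entry that is at least $1-\kappa$. These entries lie in distinct columns, since otherwise a collision would have probability at least $9/16$. Hence, for some $\Pi$, the matrix $D=C\Pi^{-1}$ has all diagonal entries at least $1-\kappa$.

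Let

$$\iota=\max_{s,c}\sum_{t\ne c}X(s,t)D(t,c)/X(s,c).$$

Then $a(X,C)\le\kappa+\min(\iota,1)$. Every ratio $(XD)(s,c)/X(s,c)$ is at least $1-\kappa$, and one is at least $(1-\kappa)(1+\iota)$. Since $\Psi(XC)=\Psi(XD)$,

$$\Psi(XC)-\Psi(X)\ge k^2\ln(1-\kappa)+\ln(1+\iota)\ge-2k^2\kappa+\tfrac12\min(\iota,1).$$

This proves (6).

Summing (6) and using (5) bounds the total activity by $2k^2\Lambda+24k^2\Lambda Q_0$. This is moderate, uniformly in $k\le w$. ∎

## 6. Shallow words, and proof of Theorem 4(a)

We show that every word of length at most $T$ can be replaced by a word with a description of small nesting depth.

Take $T$ from Lemma 5, and take parameters admissible for $\big((2T)^{w+1},\ \varepsilon/(5w)\big)$. Let $Q$ be a moderate upper bound on $|\mathcal N|$ and on the number of actions.

A *$k$-system* is a directed multigraph with at most $Q^{w-k}$ vertices and at most $Q$ edges for each ordered pair of vertices. Each edge is labelled by a $k\times k$ stochastic matrix. For a walk $x$, let $C_x$ be the product of its labels.

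For an integer $B$, define classes of words over the edges:

- $\mathcal E_0$ consists of the single edges and the empty word.
- $\mathcal E_{j+1}$ consists of the concatenations of at most $B$ words $u^{2^i}$, with $u\in\mathcal E_j$ and $0\le i\le B$.

Fix a moderate $B\ge Q^w+3$ that is large enough for the count at the end of the next proof.

**Lemma 10.** Let $x$ be a walk of length at most $T$ in a $k$-system, with $k\ge2$. Suppose that $RC_u$ is rigid for every proper prefix $u$ of $x$. Then there is a walk $y\in\mathcal E_2$, with the same length and endpoints, such that $C_y$ is close to $C_x$.

*Proof.* We may assume that $x$ is nonempty. Leave its last edge in place. By Lemma 9, the other edges have total activity at most $L$.

Put $\theta=\eta/(48L)$. Cut these edges greedily into pieces, each of which is a single edge or has total activity at most $\theta$. Two consecutive pieces have total activity above $\theta$, so there are at most $3L/\theta$ pieces.

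*Within a piece, the order hardly matters.* Consider a piece with labels $C_1,\dots,C_r$ and activities $a_i$, where $\sum a_i\le\theta$. Let $X=RC_u$, where $u$ is the prefix of $x$ before the piece. Take permutations $\Pi_i$ from (4), and put

$$\Gamma_i=\Pi_1\cdots\Pi_i,\qquad\Delta_i=\Gamma_{i-1}C_i\Gamma_i^{-1}-I,\qquad Y_i=XC_1\cdots C_i\Gamma_i^{-1},$$

with $\Gamma_0=I$. Then $Y_i=Y_{i-1}(I+\Delta_i)$ and $Y_{i-1}|\Delta_i|\le a_iY_{i-1}$. Consequently $(1-\theta)X\le Y_i\le e^\theta X$, and so $X|\Delta_i|\le2a_iX$.

Expanding the product, with its factors in **any** order, gives

$$\Big|X\prod_i(I+\Delta_i)-X-X\sum_i\Delta_i\Big|\le(e^{2\theta}-1-2\theta)X\le3\theta^2X.$$

So every order gives a result within $6\theta^2X\le8\theta^2Y_r$ of $Y_r$.

Lift the piece to a walk on pairs (vertex, permutation), attaching $\Gamma_i$ to its $i$-th vertex. A lifted edge determines its $\Delta_i$. Take any rearrangement of the lifted edges into a walk with the same lifted endpoints. The permutations telescope, so the product $C'$ of its labels satisfies

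$$XC'\sim_{16\theta^2}XC_1\cdots C_r.\tag{7}$$

*Choosing the order.* There are at most $E=Q^{2w+1}(w!)^2$ distinct lifted edges. Mark the first occurrence of each. In each unmarked stretch, erase closed subwalks until a simple path remains. The resulting walk has at most $3E^2$ edges and still visits every vertex of the lifted walk.

The erased edges form an integer circulation. It is a sum of at most $E$ simple cycles, each with multiplicity at most $T$. Insert the corresponding power of each cycle at one of its vertices, and write the multiplicities in binary. The piece becomes a concatenation of at most $3E^2+E(1+\log_2T)$ words $u^{2^i}$, where $u$ is an edge or a cycle of length at most $E$.

Do this for every piece to obtain $y$. The total number of factors is moderate, so $y\in\mathcal E_2$ for a suitable moderate $B$.

The errors in (7) add up to at most $(3L/\theta)\cdot16\theta^2=\eta$. Thus $RC_y\sim_\eta RC_x$, which gives $|C_y-C_x|\le2\eta C_x+3\rho$. ∎

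**Proposition 11.** Let $1\le k\le w$, and let $x$ be a walk of length at most $T$ in a $k$-system. There is a walk $y\in\mathcal E_{3k}$ with the same endpoints, of length at most $(2T)^k$, such that

$$\operatorname{dist}(C_x,C_y)\le k\varepsilon/w.$$

*Proof.* Use induction on $k$. If $k=1$, all labels equal $(1)$. Erase cycles from $x$ to obtain a simple path, which lies in $\mathcal E_1$. Now let $k\ge2$.

*Cutting.* Repeatedly remove from $x$ the shortest prefix $u$ for which $RC_u$ is not rigid. This gives

$$x=x_1\cdots x_mx_{m+1},$$

where the remainder $x_{m+1}$ has no such prefix and may be empty. Lemma 10 gives a replacement $y_j\in\mathcal E_2$ for each $x_j$. If $m=0$, take $y=y_1$ and apply Lemma 7.

Otherwise, for each $j\le m$, Lemma 8 gives a product $U_jV_j$ close to $C_{x_j}$. Let $\tilde U_j,\tilde V_j\in\mathcal N$ be roundings of its factors. Two applications of Lemma 7 show that $C_x$ is within $2\varepsilon/(5w)$ of

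$$\tilde U_1\,(\tilde V_1\tilde U_2)(\tilde V_2\tilde U_3)\cdots(\tilde V_{m-1}\tilde U_m)\,\tilde V_m\,C_{x_{m+1}}.\tag{8}$$

The bracketed matrices have size $(k-1)\times(k-1)$.

*A system with one state fewer.* Suppose $x_j$ goes from vertex $p_{j-1}$ to vertex $p_j$. Choose one representative index $j\le m$ for each tuple $(p_{j-1},\tilde U_j,\tilde V_j,p_j)$ that occurs.

The new vertices are the pairs $(p,V)$, where $p$ is an old vertex and $V\in\mathcal N$ has shape $(k-1)\times k$. For each representative $j$ and each $V$, add an edge

$$(p_{j-1},V)\longrightarrow(p_j,\tilde V_j)\qquad\text{with label }V\tilde U_j.$$

The number of vertices grows by a factor of at most $Q$. Parallel edges are distinguished by $\tilde U_j$. So this is a $(k-1)$-system.

The bracketed part of (8) is the product along a walk of length $m-1\le T$ from $(p_1,\tilde V_1)$ to $(p_m,\tilde V_m)$. By induction, replace this walk by some $y'\in\mathcal E_{3k-3}$. Let $j_1,\dots,j_r$ be the representatives of the edges of $y'$, so that $r\le(2T)^{k-1}$. The endpoints are unchanged, so (8) is within $(k-1)\varepsilon/w$ of

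$$(\tilde U_1\tilde V_1)(\tilde U_{j_1}\tilde V_{j_1})\cdots(\tilde U_{j_r}\tilde V_{j_r})\,C_{x_{m+1}}.\tag{9}$$

*Returning to the original system.* Put

$$y=y_1\,y_{j_1}\cdots y_{j_r}\,y_{m+1}.$$

This is a walk with the same endpoints as $x$, of length at most $(r+2)T\le(2T)^k$. Its middle part arises by substituting words of $\mathcal E_2$ into $y'$, so that part lies in $\mathcal E_{3k-1}$. Hence $y\in\mathcal E_{3k}$.

Apply Lemma 7 to (9) three times: to undo the rounding, to replace each $U_jV_j$ by $C_{x_j}$, and to replace each $C_{x_j}$ by $C_{y_j}$. Every product involved has at most $(2T)^{w+1}$ factors. So (9) is within $3\varepsilon/(5w)$ of $C_y$, and the total error is at most $k\varepsilon/w$. ∎

*Proof of Theorem 4(a).* A blind POMDP is a $w$-system with one vertex and one loop for each action. By Lemma 5 and Proposition 11:

- every finite word $y$ and safe set $F$ satisfy $bC_y\mathbf 1_F\le\mathrm{val}$;
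- some $y\in\mathcal E_{3w}$ and safe set $F$ satisfy $bC_y\mathbf 1_F\ge\mathrm{val}-2\varepsilon$.

Put $H=6wB$, which is moderate. For the algorithm, use new rounding parameters that are admissible for $\big(2^H,\varepsilon/(H+1)\big)$. Rounded matrices still have polynomially many bits.

A nondeterministic machine keeps a stack of at most $3w+1$ rounded matrices. Each has a *height*, which may not exceed $H$. The machine may:

1. push a rounding of the identity or of an action matrix, with height 0;
2. replace the top matrix by its rounded square, increasing its height by 1;
3. replace the top two matrices by their rounded product, with height one more than the larger of their heights.

At any time it may stop with top matrix $O$, guess a set $F$, check that $F$ is safe, and output an estimate of $bO\mathbf 1_F$ within $\varepsilon$. This machine uses polynomial space.

*Every computation is accurate.* The matrix $O$ is the root of a binary tree of height at most $H$ whose leaves spell a word $y$. A squaring has two identical subtrees.

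For $0\le h\le H$, let $O_h$ be the exact product, from left to right, of the computed matrices at the roots of the maximal subtrees of height at most $h$. Then $O_H=O$. To pass from $O_{h-1}$ to $O_h$, we group disjoint adjacent pairs and replace their products by close matrices. Likewise, $O_0$ arises from $C_y$ by rounding the factors.

There are at most $2^H$ factors each time. Applying Lemma 7 a total of $H+1$ times gives $\operatorname{dist}(O,C_y)\le\varepsilon$.

*Every word of $\mathcal E_{3w}$ can be produced.* By induction, a word of $\mathcal E_j$ needs at most $j+1$ stack cells and height at most $2Bj$. One cell holds the running product. Each factor $u^{2^i}$ is computed above it, by computing $u$ and squaring $i$ times.

The largest possible output therefore lies in $[\mathrm{val}-4\varepsilon,\ \mathrm{val}+2\varepsilon]$. Savitch's theorem and binary search find it in deterministic polynomial space. ∎

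This completes the proof of Theorem 1.

## 7. Public coins, and proof of Theorem 4(b)

With public coins the word is produced online, so it cannot be rearranged. We instead track its product by unbiased random rounding, as in Morris's approximate counter [M].

**Proposition 12.** Let $\log T$ be moderate, and let a finite set of rational $w\times w$ stochastic matrices be given. In exponential time one can construct a probabilistic automaton with a moderate number of states, each labelled by a stochastic matrix, that has the following property.

Suppose matrices $C_1,C_2,\dots$ from the set are fed to it by an adversary who sees all its past states. With probability at least $1-\varepsilon$, for all $t\le T$, its label at time $t$ is within $\varepsilon$ of $C_1\cdots C_t$ in dist.

*Proof.* Take parameters admissible for $\big(2T+1,\varepsilon/(2w)\big)$, and take $L$ from Lemma 9. Choose a moderate integer $p\ge1/\eta$ such that

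$$12w^2\rho^{-2}e^{-p\eta/8}\le\frac{\varepsilon}{w(T+1)}.\tag{10}$$

Put $\nu=1/(8p^2(L+1))$. The *grid* consists of 0 and the integer powers of $1+\nu$. *Random rounding* sends a number to one of its two neighbouring grid points so as to preserve its mean. It fixes grid points.

**The automaton.** It has levels $k=w,\dots,2$. Level $k$ receives $k\times k$ stochastic matrices, and level $w$ receives the input. Each level divides its stream into segments. It stores a matrix $X$, which is set to $R$ rounded down to the grid at the start of a segment.

On receiving $C$, level $k$ does the following.

1. It replaces $X$ by an entrywise random rounding of $XC$.
2. If $X$ is now $2\eta$-reducible, the segment ends. The level computes $U,V$ as in Lemma 8 and rounds them to $\tilde U,\tilde V\in\mathcal N$. After its first segment it stores $U_{\rm first}=\tilde U$. After any later segment it sends $V_{\rm last}\tilde U$ to level $k-1$. In both cases it then sets $V_{\rm last}=\tilde V$ and starts a new segment.

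Matrices sent to level 1 are ignored. The automaton enters an absorbing error state, with an arbitrary label, if a normalization is undefined or if it would keep an $X$ with an entry outside $[\rho^2/(2k),2]$.

Let $\bar X$ be $X$ with its rows normalized, and put $O_1=(1)$. At level $k$, put $O_k=\bar X$ during the first segment, and afterwards put

$$O_k=U_{\rm first}\,O_{k-1}\,V_{\rm last}\,\bar X.$$

The label of the state is $O_w$.

The number of states is moderate. A transition involves at most $w^3$ binary random choices and polynomially many linear programs (3), on rationals of moderate bit length. So the automaton can be constructed in exponential time.

**One segment.** Fix a level and a segment, and condition on the past at its start. Rename the inputs of the segment $C_1,C_2,\dots$, and put $P_i=RC_1\cdots C_i$. Let $X_i$ be the matrix after the $i$-th rounding.

Let $\tau$ be the first $i\ge1$ at which $X_i$ is $2\eta$-reducible or $X_i\sim_{\eta/8}P_i$ is false. One rounding changes an entry by a factor of at most $1+\nu$. Hence

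$$X_i\sim_{\eta/4}P_i\qquad\text{for all }i\le\tau.\tag{11}$$

Say that the segment *fails* if $\tau$ occurs and $X_\tau$ is not $2\eta$-reducible.

Under (11), if $P_i$ is $\eta$-reducible with weights $\beta$, then $X_i$ is $2\eta$-reducible with weights $e^{-\eta/2}\beta$. So $P_i$ is rigid for $i<\tau$, and $P_\tau$ is rigid if the segment fails. By Lemma 9, the activities $a_i=a(P_{i-1},C_i)$ satisfy

$$\sum_{i\le\tau}a_i\le L+1.\tag{12}$$

Let $i\le\tau$. Let $W$ be a positive entry of $X_{i-1}C_i$, and write its rounding as $W(1+\xi)$. Given the past and $C_i$, we have

$$\mathbb E\xi=0,\qquad|\xi|\le\nu,\qquad\mathbb E\xi^2\le4\nu a_i.\tag{13}$$

The last bound is immediate if $a_i>1/4$. Otherwise, (4) and (11) give $|X_{i-1}C_i-X_{i-1}\Pi|\le2a_iX_{i-1}\Pi$. The entries of $X_{i-1}\Pi$ are grid points, so $W$ is within $4a_iW$ of the grid. The variance of the rounding is at most this distance times the local spacing, and that spacing is at most $\nu W$. This proves (13).

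For $q\in\{p,-p\}$, define

$$\Phi_i=\sum_{s,c:\ P_i(s,c)>0}P_i(s,c)\Big(\frac{X_i(s,c)}{P_i(s,c)}\Big)^q.$$

The function $x^q$ is convex on $(0,\infty)$. By Jensen's inequality, multiplying both matrices on the right by $C_i$ does not increase this sum. Since $p\nu\le1/8$, Taylor's formula and (13) give

$$\mathbb E(1+\xi)^q\le1+2p^2\,\mathbb E\xi^2\le\exp(8p^2\nu a_i).$$

So $\Phi_i\exp\big(-8p^2\nu\sum_{j\le i}a_j\big)$, stopped at $\tau$, is a nonnegative supermartingale. Its initial value is at most $2k$. By (12), the exponential factor is always at least $1/e$.

If the segment fails, all entries of $P_\tau$ are at least $\rho^2/k$. Then $\Phi_\tau\ge(\rho^2/k)e^{p\eta/8}$ for one of the two values of $q$. The maximal inequality and (10) bound the failure probability by $\varepsilon/(w(T+1))$.

**All segments.** At most $w(T+1)$ segments start during the first $T$ inputs. So with probability at least $1-\varepsilon$, none fails, and the error state is then never entered.

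On this event, Lemma 8 shows that $UV$ is close to the true product for every finished segment. For the current segment, (11) shows that $\bar X$ is close to the true product. Apply Lemma 7 once for these replacements and once for the rounding of the $U$'s and $V$'s. The error of $O_k$, relative to the product of the inputs of level $k$, then exceeds the error of $O_{k-1}$ by at most $\varepsilon/w$. The error of $O_w$ is therefore at most $\varepsilon$. ∎

*Proof of Theorem 4(b).* In an oblivious POMDP, the posterior after $a_1,z_1,\dots,a_t,z_t$ is $bC_{a_1,z_1}\cdots C_{a_t,z_t}$. Take $T$ from Lemma 5, and apply Proposition 12 with horizon $T'=\lceil T/\varepsilon^2\rceil$.

Build a fully observed Markov decision process on the states of the automaton. In a state with label $O$, the controller has two kinds of move:

- It may stop, choose a safe set $F$, and receive $bO\mathbf 1_F$.
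- It may play an action $a$. With probability $\varepsilon/T$, the process ends with payoff 0. Otherwise $z$ is drawn from $p(\cdot\mid a)$, and $C_{a,z}$ is fed to the automaton.

The value $u$ of this process is computable in exponential time by linear programming. It does not change if the controller also observes and remembers the signals.

Following the strategy of Lemma 5 for $T$ steps and then stopping gives $u\ge\mathrm{val}-4\varepsilon$.

Conversely, a POMDP controller can imitate any strategy of this process, simulating the automaton and the termination with its own coins. When the process stops with a set $F$, the controller switches to the safe strategy for $F$. The process lasts more than $T'$ steps with probability at most $\varepsilon$. Together with Proposition 12, this gives $\mathrm{val}\ge u-3\varepsilon$. ∎

This completes the proof of Theorem 4, and hence of Theorems 1–3.
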